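\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,mathrsfs,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RP}{\mathbb{R}\mathbf{P}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\St}{\mathrm{St}}

\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

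\begin{document}
\parindent0em
\setlength\parskip{.1cm}
\title{Steenrod operations on truncated flow categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A framed $n$-flow category has moduli spaces only up to dimension $n$. Lobb-Orson-Sch\"utz proved that the second Steenrod square is well defined when $n=1$. We study which mod $2$ Steenrod operations are available for general $n$. They are exactly the operations generated by $\Sq^1,\ldots,\Sq^{n+1}$, unless $n$ lies within $n^{o(1)}$ below a power of two. There are infinitely many exceptional $n$, and we give the exact answer for all $n\leq 123$. For $n=1$ we also find all stable operations and all relations between them.
\end{abstract}

\maketitle

\section{Introduction}

Cohen-Jones-Segal \cite{CJS} showed how to assemble the moduli spaces of a framed flow category into a stable homotopy type, and in this way Lipshitz-Sarkar \cite{LS} made the Steenrod algebra act on Khovanov cohomology. In practice one seldom has all of the moduli spaces. They may be too large to compute, or they may fail to exist because of bubbling. Lobb-Orson-Sch\"utz therefore introduced framed $1$-flow categories, and the main theorem of their paper \cite[Thm.~3.13]{LOS} is that these carry a well-defined operation $\Sq^2$.

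The purpose of this paper is to decide which Steenrod operations can be recovered from the moduli spaces of dimension at most $n$. It is easy to see that $\Sq^1,\ldots,\Sq^{n+1}$ can. It is natural to guess that they generate everything that can, but this is false: $\Sq^{16}$ needs only dimension $14$, and $\Sq^{256}$ needs at most dimension $252$. We prove that the guess is correct for all but $x^{o(1)}$ of the values $n\leq x$.

\subsection{$n$-flow categories and higher Steenrod squares}

Framed $1$-flow categories were applied to odd Khovanov homology by Sch\"utz \cite{Sch}, and Johnson \cite{Joh} proved a Cartan formula for them. Truncations in higher dimensions appear in work of Porcelli-Smith \cite{PS}. The closest earlier result is due to Bonciocat \cite[Thm.~A]{Bon2}. In our terms, he associates to a framed $n$-flow category a module over the Postnikov truncation $\tau_{\leq n}\bS$ of the sphere spectrum, so that the Steenrod algebra relative to $\tau_{\leq n}\bS$ acts on its cohomology. That theorem does not say which classical operations arise in this way, or which ones are lost on truncation. These are the questions we treat.

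\subsection{Homotopical arguments}

The problem reduces to the construction of complexes in which an operation of degree at least $2^j$ is non-zero on the bottom cell, although the next cell has dimension almost $2^j$. Extended powers, as used by Mahowald \cite{Mah} and Barratt-Jones-Mahowald \cite{BJM}, give a gap which is a fixed proportion of $2^j$. Our low-dimensional calculations combine their method with known results on the Hopf and Kervaire invariants.

Most of the work goes into enlarging the gap to $2^j-2^{o(j)}$. For this we factor an extended power through a chain of graded ring spectra, and at each link of the chain we exchange Adams filtration for cellular filtration. Several of the tools are borrowed. Complexes with vanishing lines are made with J.~Smith's idempotents \cite[App.~C]{Rav}. The passage from one Frobenius kernel to the next is modelled on \cite{DHS}. The algebraic nilpotence that we need is of the kind proved by Wilkerson \cite{Wil} and Palmieri \cite{Pal}, and we transport it to ring spectra with the Tate-valued Frobenius of \cite{NS}.

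\subsection{Plan of the paper}

Section \ref{sec:calc} records the answer in low dimensions and says what remains open.

In Section \ref{sec:squares} we state our main theorem. Write $\A(j)$ for the subalgebra of the mod $2$ Steenrod algebra $\A$ generated by $\Sq^1,\ldots,\Sq^{2^j}$, and $\D_n\subset\A$ for the operations determined by the moduli spaces of dimension at most $n$. A short form of the theorem is as follows.

\medskip

{\bf Theorem \ref{thm:main}.}$\,\,$ {\sl Every operation in $\A(j)$ extends to framed $n$-flow categories when $n\geq 2^j-1$. For every $\varepsilon>0$ and all sufficiently large $j$,
\[
\D_n=\A(j)\qquad\text{whenever}\qquad 2^j-4\leq n\leq 2^{j+1}-2^{\varepsilon j}.
\]}

In the same section we reduce this to a statement about extended powers, Theorem \ref{thm:narrow}. Section \ref{sec:flags} constructs the graded ring spectra, and Section \ref{sec:compression} uses them to prove Theorem \ref{thm:narrow}.

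Homology and cohomology have coefficients in $\F$ unless we say otherwise, and $H=H\F$. A spectrum is \emph{$c$-connective} if its homotopy groups vanish below degree $c$.

\section{Calculations}\label{sec:calc}

Theorem \ref{thm:main} gives the following values.

\begin{center}
\small
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
$n$ & 0 & 1--2 & 3--6 & 7--13 & 14--29 & 30--61 & 62--123 & 126--247\\
\hline
$\D_n$ & $\A(0)$ & $\A(1)$ & $\A(2)$ & $\A(3)$ & $\A(4)$ & $\A(5)$ & $\A(6)$ & $\A(7)$\\
\hline
\end{tabular}
\end{center}

For example, the $2$-dimensional moduli spaces determine no Steenrod operation beyond those supplied by \cite{LOS}.

We do not determine $\D_n$ for every $n$. The first missing cases are $n=124$ and $n=125$, and $\Sq^{128}\in\D_{125}$ holds exactly when $\pi_{126}\bS$ has no element of order two and Kervaire invariant one (Remark \ref{rem:126}). Elements of Kervaire invariant one exist in this dimension \cite{LWX}, but to our knowledge their order is unknown.

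Let $\nu_j$ be the least $n$ with $\Sq^{2^j}\in\D_n$. We prove that $4\leq 2^j-\nu_j\leq 2^{o(j)}$ for $j\geq8$, which leaves the following.

\begin{question}
Is $2^j-\nu_j$ bounded? Is $\D_n$ always one of the algebras $\A(j)$?
\end{question}

\section{Steenrod squares for $n$-flow categories}\label{sec:squares}

Subsection \ref{subsec:nflow} contains the definitions and the main theorem. In Subsection \ref{subsec:unit} we express $\D_n$ in terms of the truncated sphere. Subsection \ref{subsec:proof} proves the main theorem, assuming Theorem \ref{thm:narrow}. We end by returning to the case $n=1$.

\subsection{$n$-flow categories}\label{subsec:nflow}

We use framed flow categories in the sense of \cite[\S3]{LS}. There the moduli space $\M(a,b)$, with $|a|=i$ and $|b|=j$, is neatly embedded with framed normal bundle in
\[
\R^{d_j}\times[0,\infty)\times\R^{d_{j+1}}\times\cdots\times[0,\infty)\times\R^{d_{i-1}}.
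\]

\begin{definition}
A \emph{framed $n$-flow category} $\cC$ consists of a finite graded set $\Ob(\cC)$ and, for $1\leq|a|-|b|\leq n+1$, compact framed neat submanifolds $\M(a,b)$ of dimension $|a|-|b|-1$. As in a framed flow category, the faces of $\M(a,b)$ are made up of the framed submanifolds $\M(c,b)\times\M(a,c)$. We also require the following.
\begin{itemize}
\item {\bf Compatibility Condition:} If $|a|-|b|=n+2$, then the closed framed $n$-manifold $\bigcup_c\M(c,b)\times\M(a,c)$ represents $0\in\pi_n\bS$.
\end{itemize}
\end{definition}

Forgetting the higher moduli spaces of a framed flow category gives a framed $n$-flow category, its \emph{$n$-truncation}. For $n=1$, the sign assignment and framing of \cite{LOS} encode the framings above, and their compatibility condition encodes ours; see \cite[\S2.2]{Sch}, which also corrects the convention for circles.

Write $\bS_n=\tau_{\leq n}\bS$. The next lemma is essentially Bonciocat's construction \cite{Bon2}. We give a proof because we need the uniqueness.

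\begin{lemma}\label{lem:module}
A framed $n$-flow category $\cC$ determines an $\bS_n$-module $|\cC|$ and an identification $H^*(\cC)=[|\cC|,\Sigma^*H]_{\bS_n}$, up to an equivalence respecting this identification. If $\cC$ is the truncation of a framed flow category with stable homotopy type $X$, then $|\cC|\simeq\bS_n\wedge X$.
\end{lemma}

\begin{proof}
Let $\mathcal J$ be the pointed topological category of \cite{CJS}. Its objects are the integers, $\mathcal J(i,j)$ is the one-point compactification of $[0,\infty)^{i-j-1}$ for $i>j$, and composition inserts a zero. For $i-j\geq2$ this space is a disc whose boundary consists of the composites. Pontryagin-Thom collapse turns a framed flow category into a pointed functor on $\mathcal J$, whose value at $i$ is a wedge of sphere spectra indexed by the objects of grading $i$. The stable homotopy type is the realization of this functor. It has one cell for each object, and its formation commutes with extension of scalars.

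For $\cC$ the collapse maps exist when $i-j\leq n+1$. Smash the wedges of spheres with $\bS_n$, so that the mapping spaces become products of copies of $\Omega^\infty\bS_n$. The obstruction to extending over $\mathcal J(i,j)$ lies in a sum of copies of $\pi_{i-j-2}\bS_n$. It vanishes by the compatibility condition if $i-j=n+2$, and trivially if $i-j>n+2$. Each time, the space of extensions is weakly contractible because $i-j-1>n$. Hence the functor extends, and any two extensions are joined by a path. A path gives an equivalence of realizations which is the identity on cellular chains. In the case of a truncation, the original functor smashed with $\bS_n$ is one such extension.
\end{proof}

So the algebra $\A_{\bS_n}=[H,\Sigma^*H]_{\bS_n}$ of stable operations acts on $H^*(\cC)$. For a truncation it acts through the forgetful map $\A_{\bS_n}\to\A$.

\begin{definition}
An operation $\theta\in\A$ \emph{extends to framed $n$-flow categories} if it lies in the image of $\A_{\bS_n}\to\A$. It is \emph{determined in dimension $n$} if it acts in the same way on the cohomology of any two framed flow categories with the same $n$-truncation. The determined operations form a subalgebra $\D_n\subset\A$.
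\end{definition}

An operation which extends is determined, and $\D_n\subset\D_{n+1}$. For $j\geq1$ put
\[
\mu_j=\min\{n\mid\D_n\not\subset\A(j-1)\},\qquad \nu_j=\min\{n\mid\Sq^{2^j}\in\D_n\}.
\]

\begin{theorem}\label{thm:main}
Let $j\geq1$.
\begin{enumerate}
\item Let $2^j\leq m<2^{j+1}$. If $n<\nu_j$, then $\Sq^m$ is not determined in dimension $n$. If $n\geq\nu_j$, then every element of $\A(j)$, in particular $\Sq^m$, extends to framed $n$-flow categories.
\item We have $\mu_j\leq\nu_j\leq2^j-1$. For every $\varepsilon>0$ and all sufficiently large $j$,
\[
\mu_j\geq2^j-2^{\varepsilon j}.
\]
\item For $j=1,\ldots,6$ we have $\mu_j=\nu_j=1,3,7,14,30,62$ respectively. For $j\geq7$ we have $\mu_j\geq31\cdot2^{j-5}$. Moreover $\nu_7\leq126$, and $\nu_j\leq2^j-4$ for $j\geq8$.
\end{enumerate}
\end{theorem}

\subsection{The unit class}\label{subsec:unit}

The spectrum $\bS_n$ has a cell structure of finite type with one $0$-cell and all other cells in dimension at least $n+2$. Let $\iota\in H^0(\bS_n)$ be the generator, and let $C_n$ be the positive-degree part of the image of $\iota_*\colon H_*\bS_n\to\A_*$. We write $\sum\theta'\otimes\theta''$ for the coproduct of $\theta$.

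\begin{proposition}\label{prop:criterion}
For $\theta\in\A^d$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\theta\in\D_n$.
\item[(b)] $\sum_{|\theta'|>0}\theta'\iota\otimes\theta''=0$ in $H^*(\bS_n)\otimes\A$.
\item[(c)] $\theta$ annihilates the ideal $C_n\A_*$.
\end{enumerate}
In particular $\D_n$ is a sub-Hopf algebra of $\A$.
\end{proposition}

\begin{proof}
Conditions (b) and (c) are dual to each other.

Assume (b), and let $X$ realize a framed flow category with truncation $\cC$. The forgetful map $H^*(\cC)\to H^*(|\cC|)=H^*(\bS_n\wedge X)$ is the injection $x\mapsto\iota\otimes x$, and by Lemma \ref{lem:module} it depends only on $\cC$. Since $\theta(\iota\otimes x)=\iota\otimes\theta x$, we get (a).

Suppose that (b) fails, so that $d\geq2$. Let $X$ be the $(d+1)$-skeleton of $\bS_n$. Let $W$ be a finite $(d+1)$-skeleton of the fibre of $\theta\colon H\to\Sigma^dH$, with bottom class $w$. Then $\theta w=0$, and $\A\to H^*W$ is injective below degree $d$. Therefore
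\begin{equation}\label{eq:witness}
\theta(\iota\otimes w)=\sum_{|\theta'|>0}\theta'\iota\otimes\theta''w\neq0.
\end{equation}
For large $N$, thicken the finite complexes $\Sigma^NX$ and $\Sigma^NW$ to handlebodies of very high dimension with one handle for each cell, and let $M_1$ and $M_2$ be their doubles. This does not change the cohomology in the degrees that concern us. The handles give Morse-Smale flows, and the critical points on $M_1$ have index $0$, $N$, or at least $N+n+2$. The product flow on $M_1\times M_2$ defines a framed flow category $\cC$ whose stable homotopy type is $\Sigma^\infty_+(M_1\times M_2)$, the equivalence being given by the compactified descending manifolds \cite{CJS,Bon1}.

Let $\cC_0$ be the full subcategory on the critical points $(x,y)$ with $|x|\leq N$, and $\cC_1$ the full subcategory on the others. There are no flow lines from $\cC_0$ to $\cC_1$. Along a flow line from $\cC_1$ to $\cC_0$ the index of $x$ drops by at least $n+2$, and the index of $y$ does not increase. So $\cC$ and $\cC_0\sqcup\cC_1$ have the same $n$-truncation.

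The class $\iota\otimes w$ is supported on $\cC_0$, while the class \eqref{eq:witness} is supported on $\cC_1$. Restricting to the subcomplex given by $\cC_0$, we see that $\theta(\iota\otimes w)=0$ for $\cC_0$, and hence for $\cC_0\sqcup\cC_1$. For $\cC$ it is non-zero, so (a) fails.

Finally, the annihilator of an ideal is a subcoalgebra.
\end{proof}

\begin{lemma}\label{lem:extend}
Every element of $\D_n$ of degree $d\leq2n+4$ extends to framed $n$-flow categories.
\end{lemma}

\begin{proof}
The map $\A_{\bS_n}\to\A$ is dual to $\A_*\to\pi_*(H\wedge_{\bS_n}H)$. The bar filtration of $H\wedge_{\bS_n}H$ has layers $\Sigma^sH\wedge(\bS_n/\bS)^{\wedge s}\wedge H$, which are $(2n+6)$-connective for $s\geq2$. So in degree $d$ the kernel of the second map is the image of the difference of the two face maps $H_*\bS_n\otimes\A_*\to\A_*$. This image is $C_n\A_*$, and Proposition \ref{prop:criterion} applies.
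\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

From now on all spectra are localized at $2$. Let $\zeta_i\in\A_*$ be the conjugates of Milnor's generators $\xi_i$, and put
\[
G_j=\{\zeta_1^{2^j},\zeta_2^{2^{j-1}},\ldots,\zeta_{j+1}\}.
\]
Then $\A(j-1)$ is the annihilator of the ideal generated by $G_j$ and the $\zeta_i$ with $i>j+1$.

Let $f\colon Y\to\bS$ be zero in homology, with $Y$ connective. The unit of $H$ extends uniquely over the cone $Cf$. We say that $f$ \emph{carries} $G_j$ if the image of $H_*(Cf)\to\A_*$ contains $G_j$. Write $D_2Y=(Y\wedge Y)_{h\Sigma_2}$, and write $D_2f$ for the composite $D_2Y\to D_2\bS\to\bS$.

\begin{lemma}\label{lem:carry}
Suppose that $f$ carries $G_j$.
\begin{enumerate}
\item The map $D_2f$ carries $G_{j+1}$.
\item If $j\geq1$ and $f$ is null on the $n$-skeleton of $Y$, then $\mu_j>n$.
\end{enumerate}
\end{lemma}

\begin{proof}
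The Dyer-Lashof operations on $\A_*$ satisfy $Q^{|z|}z=z^2$ and $Q^{2^i}\zeta_i=\zeta_{i+1}$, the latter by Steinberger \cite[III.2.2]{BMMS}.

(1) The fibre $\mathbb I$ of $\bS\to H$ is a non-unital $E_\infty$-ring. The boundary map $\partial\colon\A_*\to H_{*-1}\mathbb I$ is bijective in positive degrees. It commutes with Dyer-Lashof operations, because these are stable and $\Omega H\to\mathbb I$ is a map of non-unital $E_\infty$-rings. Now $f$ carries $G_j$ exactly when the lift $Y\to\mathbb I$ hits $\partial G_j$ in homology. In that case $D_2Y\to\mathbb I$ hits all the classes $Q^r\partial z$ with $z\in G_j$, and these include $\partial G_{j+1}$.

(2) The composite $Y\to\bS_n$ is null, so $Cf\to H$ factors through $\bS_n$ and $G_j\subset C_n$. As $\bS_n\to H$ is an $E_\infty$-map, $C_n$ also contains $\zeta_i$ for $i>j+1$. Hence $\D_n\subset\A(j-1)$.
\end{proof}

A map $\bS\to\bS$ of degree two carries $G_0$. Apply $D_2$ and restrict to the summand $Y_1=\Sigma^\infty\RP^\infty$ of $D_2\bS$ to get a map $f_1$. Put $Y_{j+1}=D_2Y_j$ and $f_{j+1}=D_2f_j$. Then $Y_j$ is $2^{j-1}$-connective and $f_j$ carries $G_j$. In particular $\mu_j\geq2^{j-1}$.

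By a \emph{unit} of a spectrum $Q$ we mean a map $\bS\to Q$ which is non-zero in homology. The next theorem is proved in Subsection \ref{subsec:iteration}.

\begin{theorem}\label{thm:narrow}
Let $\varepsilon>0$ and $N=2^j$. For all sufficiently large $j$ there is a finite spectrum $Q$ of dimension at most $N^\varepsilon$, with a unit, such that
\[
Y_j\xrightarrow{\ f_j\ }\bS\longrightarrow Q
\]
is null on the $\lfloor N-N^\varepsilon\rfloor$-skeleton of $Y_j$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) If $\Sq^m\in\D_n$, then $\Sq^l\in\D_n$ for all $l\leq m$, since $\D_n$ is a subcoalgebra. This proves the first claim, and shows that $\A(j)\subset\D_n$ when $n\geq\nu_j$. In that case $n\geq\mu_j\geq2^{j-1}$, so the generators of $\A(j)$ extend by Lemma \ref{lem:extend}. The operations which extend form a subalgebra.

(2) Clearly $\mu_j\leq\nu_j$, and $\nu_j\leq2^j-1$ by Proposition \ref{prop:criterion}. Take $Q$ from Theorem \ref{thm:narrow}, let $Q^\vee\to\bS$ be the dual of its unit, and consider
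\[
f\colon Y_j\wedge Q^\vee\longrightarrow Y_j\longrightarrow\bS.
\]
We may assume $\varepsilon<1$, so that the source is connective for large $j$. The first map is onto in homology, so $f$ carries $G_j$. Since $f$ is adjoint to $Y_j\to Q$, and the cells of $Q^\vee$ have dimension at least $-N^\varepsilon$, the map $f$ is null on the $\lfloor N-2N^\varepsilon\rfloor$-skeleton. Thus $\mu_j>N-2N^\varepsilon$, which suffices as $\varepsilon$ is arbitrary.

(3) The fibres of the units of $H\Z$, $ko$ and $\mathit{tmf}$ are $1$-, $3$- and $7$-connective, and their maps to $\bS$ carry $G_1$, $G_2$ and $G_3$. Indeed these three spectra have cohomology $\A/\!/\A(i)$ for $i=0,1,2$; see \cite{Mat} for the last. So $\mu_1\geq1$, $\mu_2\geq3$ and $\mu_3\geq7$, and one application of $D_2$ gives $\mu_4\geq14$.

A second application gives a map carrying $G_5$ whose source is $28$-connective, and whose image on $\pi_{28}$ is generated by $\sigma^4$. We have $\sigma^4=0$ and, $2$-locally, $\pi_{29}\bS=0$ \cite{IWX}. So this map factors through $\tau_{\geq30}\bS$, and $\tau_{\geq30}\bS\to\bS$ carries $G_5$. Next, $\pi_{30}\bS$ is generated by $\theta_4$, and $\theta_4^2=0$ \cite{Xu} and $\pi_{61}\bS=0$ \cite{WX}. In the same way $\tau_{\geq62}\bS\to\bS$ carries $G_6$. Further applications of $D_2$ give $\mu_j\geq31\cdot2^{j-5}$ for all $j\geq5$.

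For the upper bounds let $j\geq4$ and $n\geq2^j-5$. Adams \cite{Ada} factors $\Sq^{2^j}$, on classes killed by all lower squares, as a sum of primary operations applied to secondary operations $\Phi_{i,l}$ of degree $2^i+2^l-1$. Here $0\leq i\leq l<j$ and $l\neq i+1$. On $\iota\in H^0(\bS_n)$ the indeterminacies vanish, and so does every term except the one involving $\Phi=\Phi_{j-1,j-1}$. Hence
\begin{equation}\label{eq:adams}
\Sq^{2^j}\iota=c_j\Sq^1\Phi(\iota),\qquad \Phi(\iota)\in H^{2^j-1}(\bS_n)=H^{2^j-2}(\tau_{>n}\bS),
\end{equation}
where $c_j\in\F$ is independent of $n$. By Proposition \ref{prop:criterion}, $\nu_j\leq n$ if and only if $\Sq^{2^j}\iota=0$. For $n=2^j-2$ the group containing $\Phi(\iota)$ is zero, so $\nu_j\leq2^j-2$.

Now let $n=2^j-4$ and suppose that $\Sq^1\Phi(\iota)\neq0$. Then $\Phi(\iota)$ is non-zero on an integral homology class of $\tau_{>n}\bS$. This spectrum is $(2^j-3)$-connective, so the class is spherical by the Hurewicz theorem. We obtain an element of $\pi_{2^j-2}\bS$ detected by $\Phi$, that is, by $h_{j-1}^2$. By Hill-Hopkins-Ravenel \cite{HHR} there is no such element for $j\geq8$.
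\end{proof}

\begin{remark}\label{rem:126}
Since $\nu_7\geq124$, equation \eqref{eq:adams} with $n=123$ shows that $c_7=1$. For $n=125$ the class $\Phi(\iota)$ is the Kervaire invariant $\pi_{126}\bS\to\F$. Its Bockstein is non-zero exactly when it is non-zero on an element of order two. This proves the claim made in Section \ref{sec:calc}.
\end{remark}

An operation may extend in more than one way, since relations in $\A$ need not hold in $\A_{\bS_n}$. An example in \cite{LOS} shows that $\Sq^2\Sq^2=\Sq^1\Sq^2\Sq^1$ fails for framed $1$-flow categories. Elaborating that example, we find that only one relation survives.

\begin{proposition}
We have $\A_{\bS_1}=\F\langle\Sq^1,\Sq^2\rangle/(\Sq^1\Sq^1)$. Every finite graded module over this algebra is the cohomology of a framed $1$-flow category.
\end{proposition}

\begin{proof}
By the bar filtration $\A_{\bS_1}\to\A$ is bijective in degrees at most $2$. This gives a map to $\A_{\bS_1}$ from $\mathcal F=\F\langle u,v\rangle/(u^2)$, where $|u|=1$ and $|v|=2$.

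Given a finite graded $\mathcal F$-module, choose a homogeneous Jordan basis for $u$ and use it as the set of objects. Let $\M(ux,x)$ be two positive points when $ux\neq0$. Let $\M(z,x)$ be a non-trivially framed circle when $z$ occurs in $vx$, and let all other moduli spaces be empty. There are no broken flow lines in dimension $0$ because $u^2=0$, and the circles in the compatibility condition come in pairs. So this is a framed $1$-flow category. The objects in any three consecutive gradings form a framed flow category, from which we read off $\Sq^1=u$ and $\Sq^2=v$. Applying this to the finite quotients of $\mathcal F$ shows that $\mathcal F\to\A_{\bS_1}$ is injective.

The Poincar\'e series of $\mathcal F$ is $(1+t)/(1-t^2-t^3)$. By the K\"unneth spectral sequence, that of $\A_{\bS_1}$ is at most the series $p$ of $\Tor^{\pi_*\bS_1}(\F,\F)$, graded by total degree. In $\pi_*\bS_1=\Z[\eta]/(2\eta,\eta^2)$ we have $(2,\eta)\cong\Z\oplus\Sigma\F$ and $(\eta)\cong\Sigma\F$. So $p=1+t(1+t^2p)+t^2p$, and the two series agree.
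\end{proof}

\section{Flags of spheres}\label{sec:flags}

This section constructs graded ring spectra $F_2\to F_3\to\cdots$ through which the maps $f_j$ factor. Subsection \ref{subsec:steinberg} recalls the Steinberg modules and Subsection \ref{subsec:rings} defines the rings. In Subsection \ref{subsec:nilp} we prove an algebraic nilpotence property of the maps between them.

\subsection{Steinberg summands}\label{subsec:steinberg}

Let $V$ be an $\F$-vector space of dimension $\ell\geq2$. The Steinberg module $\St_k=\St_k(V)$ is the simple representation of the algebraic group $GL(V)$ with highest weight $(2^k-1)(\ell-1,\ldots,1,0)$. Write $M^{(k)}$ for the $k$th Frobenius twist of $M$. We use the following facts; see \cite[II.3, II.10, II.E]{Jan}.
\begin{enumerate}
\item[(S1)] $\St_{k+l}\cong\St_k\otimes\St_l^{(k)}$.
\item[(S2)] $\St_k$ is injective over every closed subgroup scheme of the $k$th Frobenius kernel of $SL(V)$. Over the $k$th Frobenius kernel of the unitriangular group it is the regular representation.
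\item[(S3)] $\St_k$ is the image on $V^{\otimes m}$ of an idempotent of $\Z_{(2)}\Sigma_m$, where $m=(2^k-1)\binom\ell2$.
\end{enumerate}
For $k=1$ the idempotent in (S3) is Smith's. In general, $\St_k$ is the summand of highest weight in the tilting module $\St_1^{\otimes(2^k-1)}$. It is therefore cut out by an idempotent of $\F\Sigma_m$, by Schur-Weyl duality \cite{DP}, and this idempotent lifts because $\mathbb Q\Sigma_m$ is split \cite[\S30]{CR}. If $X$ is a spectrum or a module with homology $V$, we write $\St_k(X)$ for the corresponding summand of the $m$th smash power of $X$.

For a comodule $M$ over a Hopf algebra $\Gamma$, let $H^s(\Gamma;M)$ be the cohomology of the cobar complex. The following vanishing line is standard.

\begin{lemma}\label{lem:line}
Let $\Gamma\to\Gamma'$ be a surjection of connected graded commutative Hopf algebras over $\F$ which is bijective below degree $D$. Let $M$ be a $\Gamma$-comodule in degrees at least $c$ which is injective over $\Gamma'$. Then $H^s(\Gamma;M)$ lies in degrees at least $c+sD$.
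\end{lemma}

\begin{proof}
Write $M\cong\Gamma'\otimes V$ over $\Gamma'$. The projection to $V$ defines a map $M\to\Gamma\otimes V$ which is split injective over $\Gamma'$. Its cokernel is injective over $\Gamma'$ and lies in degrees at least $c+D$. Now iterate.
\end{proof}

\begin{lemma}\label{lem:Z}
For each power of two $\omega\geq2$ there is a finite spectrum $Z$, with a unit and with cells in dimensions between $0$ and $\omega^4$, which has the following property. Let $Y$ be bounded below with $H_*Y$ in degrees at least $c$, and let $W\to Y$ have Adams filtration at least $s\geq0$. If $\dim W<c+s(\omega-1)$, then $W\to Y\wedge Z$ is null.
\end{lemma}

\begin{proof}
Let $\omega=2^k$. The group scheme with coordinate ring $\A(k-1)_*$ acts faithfully on $\widetilde H_*\RP^\omega$ and lies in the $k$th Frobenius kernel. So $\St_k(\Sigma^\infty\RP^\omega)$ has $\A(k-1)$-free cohomology, and its dimension is at most $\omega^4$. Desuspend it so that its bottom cells have dimension $0$, and call the result $Z$. It is killed by a power of $2$, since $\Sq^1$ acts freely.

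The resolution in the proof of Lemma \ref{lem:line}, for $\A_*\to\A(k-1)_*$ and $M=H_*(Y\wedge Z)$, is realized by an Adams tower. Its $s$th term is $(c+s(\omega-1))$-connective, and the given map lifts to this term.
\end{proof}

\subsection{The graded rings}\label{subsec:rings}

We now work with $\Z$-graded spectra $M=\{M(w)\}$, and \emph{ring} means graded $E_\infty$-ring. The symbol $\otimes$ denotes the smash product over the ring at hand, and $\one$ denotes that ring. We suppress extension of scalars from the notation. The cell $S^{a,w}$ is a sphere of \emph{dimension} $a$ placed in \emph{weight} $w$, and we call $a-w$ its \emph{Chow degree}. In the rest of the paper, $\tau_{<r}$ and $\tau_{\geq r}$ are Postnikov truncations with respect to Chow degree.

\begin{definition}
A \emph{$d$-flag} over a ring is a sequence of modules $\one=X_0\to\cdots\to X_d$ together with equivalences $X_i/X_{i-1}\simeq S^{i,i}\otimes\one$.
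\end{definition}

To extend a flag by one step is to choose a map $S^{i-1,i}\to X_{i-1}$. Taking free algebras one step at a time, we obtain a ring $\Fl_d$ with a universal $d$-flag. It is connective in each weight, zero in negative weights, and $\bS$ in weight $0$. The split flag gives an augmentation $\Fl_d\to\bS$.

For an $\Fl_d$-module $M$ put $h(M)=H_*(M\otimes_{\Fl_d}\bS)$. If the weights of $M$ are bounded below, then $M$ can be built, in order of increasing weight, from cells corresponding to those of $M\otimes_{\Fl_d}\bS$.

The ring $\bS\otimes_{\Fl_d}\bS$ classifies automorphisms of the split flag, so it is free on classes $b_{il}\in\pi_{i-l,i-l}$ with $0\leq l<i\leq d$. Hence $\Lambda=h(\bS)$ is the polynomial algebra on the $b_{il}$ and their admissible Dyer-Lashof operations. It is a Hopf algebra of finite type, with coproduct given by matrix multiplication and the Cartan formula, and each $h(M)$ is a $\Lambda$-comodule.

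The part of $\Lambda$ of Chow degree $0$ is $\Lambda_0=\F[b_{il}]$, the coordinate ring of the unitriangular group. A generator obtained from $b_{il}$ by $s\geq1$ operations has weight at most $2^sd$ and Chow degree at least $2^s-1$. Consequently
\begin{equation}\label{eq:slope}
\text{weight}\ \leq\ 2d\cdot(\text{Chow degree})\qquad\text{throughout }\ \Lambda'=\Lambda\otimes_{\Lambda_0}\F.
\end{equation}

Let $\bS[t^{\pm1}]$ be the ring which is $\bS$ in every weight. Its modules are the same as spectra, by evaluation in weight $0$. The spectra $\Sigma^\infty_+\RP^i$ form a flag over it, classified by a map $\Fl_d\to\bS[t^{\pm1}]$. Write $|M|$ for the spectrum obtained from $M$ by extension of scalars. This flag splits after smashing with $H$, so $H_*|M|\cong h(M)$. A \emph{unit} of a module $M$ is a map $\one\to M$ which gives a unit of $|M|$.

\begin{definition}
Let $E_k$ be $\St_k(X_d)$, shifted so that its cell of lowest weight is $S^{0,0}$. This cell is a unit. Let $J_k\to\one$ be the fibre of $\one\to E_k$.
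\end{definition}

We grade $\St_k=h(E_k)$ accordingly. The cells of $E_k$ have Chow degree $0$, and those of $J_k$ have Chow degree $-1$. In both cases the weights lie between $0$ and $\kappa2^k$, where $\kappa$ depends only on $d$. By (S2) there is a comodule map $\St_k\to\Lambda_0$ which is bijective in weights below $2^k$. By (S2) and Lemma \ref{lem:line}, for any $\Lambda_0$-comodule $M$ with non-negative weights,
\begin{equation}\label{eq:acyclic}
H^s(\Lambda_0;\St_k\otimes M)\ \text{ lies in weights at least }s2^k.
\end{equation}

Let $K^\bullet$ be $H$ smashed with the cosimplicial ring $\bS^{\otimes_{\Fl_d}(\bullet+1)}$. The fibre $I$ of $\Fl_d\to\bS$ has positive weights, so $H\otimes\Fl_d\simeq\Tot K^\bullet$. For a finite module $M$ this gives a spectral sequence from $H^*(\Lambda;h(M))$ to $H_*M$.

\begin{lemma}\label{lem:conn}
Let $0\leq N<2^k$, and let $M$ be an $\Fl_d$-module built from cells $S^{a,w}$ with $a\geq\max(w,0)-c$. Then $(H\otimes E_k\otimes M)(N)$ is $(N-c)$-connective.
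\end{lemma}

\begin{proof}
The homology of $E_k$ is assembled from subquotients of the groups
\[
H^{s}\big(\Lambda_0;\St_k\otimes H^{s'}(\Lambda';\F)\big),
\]
with dimensions lowered by $s+s'$. The inner group has Chow degree at least $s'$, and $s\leq w/2^k$ in weight $w$ by \eqref{eq:acyclic}. So $(H\otimes E_k)(w)$ is $(w-\lfloor w/2^k\rfloor)$-connective for $w\geq0$, and it is zero for $w<0$. In particular it is $\min(w,N)$-connective. The lemma follows cell by cell.
\end{proof}

Use the small object argument to factor $\Fl_d\to\bS[t^{\pm1}]$ as
\[
\Fl_d\longrightarrow F_d\longrightarrow\bS[t^{\pm1}].
\]
Here the first map attaches $E_\infty$-cells $S^{a,w}$ with $a\geq\max(w,0)$, and the fibre of the second has $\pi_{a-1,w}=0$ for all such $(a,w)$. Starting the construction of $F_{d+1}$ from $F_d\otimes_{\Fl_d}\Fl_{d+1}$, we get compatible maps $F_d\to F_{d+1}$. We record three properties.
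\begin{enumerate}
\item[(F1)] As an $\Fl_d$-module, $F_d$ is built from cells with $a\geq\max(w,0)$.
\item[(F2)] $F_d(w)\to\bS$ is an equivalence for $w\leq0$.
\item[(F3)] If $M$ and $M'$ are $F_d$-modules with finitely many cells, all of Chow degree $0$, then $[M,M']\to[|M|,|M'|]$ is bijective.
\end{enumerate}
The first holds because extended powers preserve the inequality. It implies that each $F_d(w)$ is connective, so the fibre of $F_d\to\bS[t^{\pm1}]$ has no homotopy in Chow degrees at least $-1$. This gives the other two.

Put $A_d=H\otimes F_d$ and $B_d^\bullet=F_d\otimes_{\Fl_d}K^\bullet$. By (F1), the homotopy of $B_d^\bullet$ lies in non-negative dimensions and non-negative Chow degrees. The splitting of $H\wedge\RP^d_+$ gives a ring map $B_d^0\to H[t^{\pm1}]$.

\begin{lemma}\label{lem:descent}
The map $A_d\to\Tot B_d^\bullet$ is an equivalence.
\end{lemma}

\begin{proof}
Its fibre is $L=\lim_cA_d\otimes I^{\otimes c}$. Let $\lambda\in\pi_{0,-1}F_d$ correspond to $t^{-1}$. By (F2), $A_d/\lambda$ has non-negative weights. Since $I^{\otimes c}$ has weights at least $c$, we get $L/\lambda=0$. So $\lambda$ acts invertibly on $L$.

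Also $A_d[\lambda^{-1}]=H[t^{\pm1}]$ receives a map from $B_d^0$, so $I\to A_d[\lambda^{-1}]$ is null. The module $I$ has cells in non-negative dimensions, finitely many in each. Given $a$, some power $\lambda^m$ therefore kills $I\to A_d$ on the $(a+1)$-skeleton of $I$. Then $\lambda^m$ kills the transition maps of the tower on homotopy groups of dimension at most $a+1$. By the Milnor sequence $\lambda^{2m}\pi_{a,*}L=0$. Hence $L=0$.
\end{proof}

\subsection{Algebraic nilpotence}\label{subsec:nilp}

Here we work in derived categories of comodules. Let $\alpha\colon\Sigma^{-1}(\St_1/\F)\to\F$ be the fibre of $\F\to\St_1$, and fix $e\geq1$. The cone of $\alpha^{\otimes e}$ is the complex
\[
T_1=\big(\St_1\to\St_1\otimes(\St_1/\F)\to\cdots\to\St_1\otimes(\St_1/\F)^{\otimes(e-1)}\big).
\]
Put $T_n=T_1\otimes T_1^{(1)}\otimes\cdots\otimes T_1^{(n-1)}$. It lies in cohomological degrees less than $ne$. By (S1) its terms have the form $\St_n\otimes M$, with $M$ finite and of non-negative weights.

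\begin{lemma}\label{lem:log}
Let $\Lambda_0\to\Gamma$ be a map of commutative Hopf algebras, possibly rescaling the weights, and suppose that $\alpha^{\otimes e}$ vanishes over $\Gamma$. Then $\F\to T_n$ is split injective over $\Gamma$ for all $n$. Moreover, if $M$ is a finite comodule with weights below $2^n$, then $\Ext^s_{\Lambda_0}(M,\F)\to\Ext^s_\Gamma(M,\F)$ is zero for $s\geq ne$.
\end{lemma}

\begin{proof}
Tensor together the Frobenius twists of a retraction of $\F\to T_1$. For the second claim, any map $\Sigma^{-s}M\to T_n$ is zero over $\Lambda_0$ by \eqref{eq:acyclic}.
\end{proof}

The coaction on $H_*\RP^d$ gives a map $\Lambda_0\to\A_*$. The next lemma is in the spirit of \cite{Wil,Pal}, and the use of Steenrod operations in its proof is Wilkerson's method.

\begin{lemma}\label{lem:nilp}
There are $i$ and $e$ such that $(\alpha^{(i)})^{\otimes e}$ vanishes over $\A_*$.
\end{lemma}

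\begin{proof}
Let $i_l=1+2+\cdots+l$, and consider the quotient Hopf algebras
\[
\Gamma_l=\A_*/(\xi_1^{2^{i_1}},\ldots,\xi_l^{2^{i_l}}).
\]
If $\Lambda_0$ maps into $\F[\xi_1,\ldots,\xi_n]$ and $i=i_n$, then $\St_1^{(i)}$ is trivial over $\Gamma_n$, so $\alpha^{(i)}$ vanishes there. It is now enough to show that a map $\gamma\colon\Sigma^{-s}M\to\F$, with $M$ finite, which vanishes over $\Gamma_l$ is tensor nilpotent over $\Gamma_{l-1}$.

In $\Gamma_{l-1}$ the element $y=\xi_l^{2^{i_{l-1}}}$ is primitive. Let $a_r=[y^{2^r}]\in H^1(\Gamma_{l-1};\F)$. The reduced coproduct of $\xi_{2l}^{2^{i_{l-1}}}$ is $y^{2^l}\otimes y$, so $a_0a_l=0$. The total algebraic Steenrod operation is multiplicative and sends $a_r$ to $a_{r+1}+a_r^2$. Applied to a relation $a_ra_l^m=0$ with $m$ even, it gives $a_{r+1}a_l^{2m}=0$ in cohomological degree $2m+1$. After $l$ steps we find that $a_l$ is nilpotent. So Lemma \ref{lem:log}, with $d=1$, applies to the map $\F[b]\to\Gamma_{l-1}$ sending $b$ to $y^{2^l}$.

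The comodule $\F[b]$ is coinduced from the trivial $\Gamma_l$-comodule, so $\gamma$ vanishes after composition with $\F\to\F[b]$. Hence $\gamma$ factors through the boundary map $\delta\colon\Sigma^{-1}M'\to\F$, for some finite subcomodule $M'\subset\F[b]/\F$. Now $\delta^{\otimes m}$ is defined over $\F[b]$, it has cohomological degree $m$, and the weights of $M'^{\otimes m}$ are $O(m)$. By Lemma \ref{lem:log} it vanishes over $\Gamma_{l-1}$ for large $m$.
\end{proof}

Through its cobar complex, a bounded complex of finite $\Lambda_0$-comodules defines a finite module over $\Tot\tau_{<1}K^\bullet$, and hence over $\Tot\tau_{<1}B_{d'}^\bullet$ for every $d'\geq d$.

\begin{proposition}\label{prop:split}
Given $d$, there are $d'\geq d$, $e$ and $i$, with $2^i\geq2d$, such that $\one\to T_n^{(i)}$ is split injective over $\Tot\tau_{<1}B_{d'}^\bullet$ for all $n$.
\end{proposition}

\begin{proof}
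Take $i$ and $e$ from Lemma \ref{lem:nilp}; we are free to increase $i$. The vanishing already holds over some $\Gamma=\F[\xi_1,\ldots,\xi_{n_0}]$, and we may assume that $m=2^{n_0}$ is at least $d$. By Lemma \ref{lem:log}, applied to the composite of $\Lambda_0\to\Gamma$ with the $i$th Frobenius, all the maps $\F\to T_n^{(i)}$ split over $\Gamma$. Put $d'=3m+1$.

The homotopy of $B^\bullet_{d'}$ in Chow degree $0$ is the cobar complex of a graded Hopf algebroid. Let $\bar B$ be its ring of objects. It has non-negative weights. Its weight $0$ part is a quotient of $\pi_{0,0}A_{d'}=\F$, and the map $B^0_{d'}\to H[t^{\pm1}]$ shows that it equals $\F$. It suffices to find a map from $(\F,\Gamma)$ to this Hopf algebroid which takes $H_*\RP^d$ to the comodule given by $X_d$, up to a unitriangular change of basis. We follow Quillen's treatment of unoriented cobordism \cite{Qui}.

For $s\leq d'$ let $\mathcal O_s$ be the dual of the comodule given by $X_s$. It is $\bar B$-free on classes of weights $0,-1,\ldots,-s$. By (F3), homotopy classes of maps between products of the spaces $\RP^s$ lift uniquely to the tensor products of the $X_s$. They therefore induce comodule maps, compatibly with composition and products. Modulo the positive-weight part of $\bar B$, these are the usual maps in cohomology.

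The diagonals thus make the $\mathcal O_s$ into commutative algebras. If $x$ is the basis element of weight $-1$, then its powers differ from the given basis by a unitriangular matrix, and $\mathcal O_s=\bar B[x]/(x^{s+1})$. The multiplication of $\RP^\infty$ gives a polynomial $\Psi(x,y)$ over $\bar B$. Modulo degree $m+1$ it is a commutative formal group law with $\Psi(x,x)=0$, because the necessary homotopies can be deformed into $\RP^{3m+1}$.

Such a law can be made additive. By Lazard's lemma \cite{Laz}, its first non-additive term, in degree $r$ say, is a multiple of the primitive symmetric $2$-cocycle. If $r$ is not a power of two, this term is removed by a homogeneous change of coordinate. If $r$ is a power of two, the cocycle becomes $x^r$ on the diagonal, so its coefficient vanishes. In an additive coordinate the coaction on $\mathcal O_m$ has the form
\[
x\longmapsto x+\sum_{l=1}^{n_0}\xi_l\,x^{2^l}.
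\]
Its coefficients define the required map from $\Gamma$.
\end{proof}

\section{Compression}\label{sec:compression}

We can now prove Theorem \ref{thm:narrow}. The idea is as follows. The low-dimensional cells of $Y_j$ map into a tensor power $J_k^{\otimes c}$. On passing from $F_d$ to $F_{d'}$, this tensor power acquires Adams filtration nearly $c$. Lemma \ref{lem:Z} converts that filtration into a much higher tensor power over $F_{d'}$. Each repetition multiplies $c$, while the dimensions of the auxiliary complexes only add.

Subsections \ref{subsec:frob} and \ref{subsec:effects} establish the gain in Adams filtration, and Subsection \ref{subsec:iteration} carries out the iteration.

\subsection{The Frobenius}\label{subsec:frob}

Fix $r=2^n$. Write $M^\flat$ for the result of applying the Tate construction $(-)^{tC_2}$, for the trivial action, $n$ times in each weight of $M$. This is an exact, lax symmetric monoidal functor, and $\pi_*H^\flat$ is a graded field. The next lemma uses the filtered form of the Tate diagonal, compare \cite[App.~A]{AMMN}.

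\begin{lemma}\label{lem:frob}
Let $B$ be a graded $E_\infty$-algebra over $H$ with homotopy in non-negative Chow degrees.
\begin{enumerate}
\item The canonical ring map $\tau_{<r}B\to(\tau_{<r}B)^\flat$ has a natural $B$-linear retraction.
\item There is a natural ring map $\psi\colon\tau_{<1}B\to(\tau_{<r}B)^\flat$ which multiplies weights by $r$. Its composite with the projection to $(\tau_{<1}B)^\flat$ sends $b\in\pi_{w,w}B$ to $b^rv^w$, for a fixed invertible element $v\in\pi_*H^\flat$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an $H$-module $M$ we have $M^{tC_2}\simeq M((u))$ with $|u|=-1$. Taking constant terms proves (1).

For (2), the functor $X(w,s)=(\tau_{\geq s}B)(w)$, for $s\geq0$, is lax symmetric monoidal. So is the transformation
\[
X(w,s)\longrightarrow\big(X(w,s)\wedge X(w,s)\big)^{tC_2}\longrightarrow X(2w,2s)^{tC_2}
\]
given by the Tate diagonal \cite[III.3]{NS} and the multiplication. Passing to the quotients $X(-,0)/X(-,s)$ gives ring maps $\tau_{<s}B\to(\tau_{<2s}B)^{tC_2}$ which double weights. Compose these for $s=1,2,\ldots,r/2$ to obtain $\psi$.

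After projection we get the iterated Tate-valued Frobenius of $\tau_{<1}B$. A single step sends $b$ to $b^2u^w$, since $\tau_{<1}B$ has only one homotopy group in weight $2w$. The formula follows by multiplicativity.
\end{proof}

We also need a module which produces a vanishing line over $F_d$. A module is \emph{compact} if it is a retract of a finite cell module.

\begin{lemma}\label{lem:P}
For all $d$ and $D\geq2$ there are a compact $\Fl_d$-module $P$ with a unit and a quotient Hopf algebra $\Lambda\to\Lambda''$, bijective in dimensions below $D$, such that $h(P)$ is injective over $\Lambda''$.
\end{lemma}

\begin{proof}
Divide $\Lambda$ by all the classes $Q^{r_1}\cdots Q^{r_s}b_{il}$, with $s\geq0$, whose dimension is at least $D(i-l)$. By the Cartan formula they generate a Hopf ideal. The quotient $\Lambda''$ has finitely many generators and each is nilpotent, so it is finite.

The $\Fl_d$-module $\bS$ is a filtered colimit of finite modules. So there is a finite module $X$ with a map to $\bS$ such that $h(X)\to\Lambda\to\Lambda''$ is onto. The group scheme of $\Lambda''$ then acts faithfully on $h(X)$, and it lies in the $k$th Frobenius kernel for some $k$. By (S2) we may take $P=\St_k(X)\otimes\St_k(X)^\vee$, with the coevaluation as unit.
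\end{proof}

\subsection{Effects of enlarging the flag}\label{subsec:effects}

Fix $d$, and take $d'$, $e$ and $i$ from Proposition \ref{prop:split}. The objects $E_k$, $J_k$, $K^\bullet$ and $\Lambda$ are those for $d$. Let $b$ be any integer so large that
\begin{equation}\label{eq:b}
\kappa(L2^b+1)<2^{2b},\qquad\text{where }L=2be.
\end{equation}
We study the maps
\[
g_k\colon J_{k+b}^{\otimes L}\otimes E_k\longrightarrow E_k.
\]
By \eqref{eq:b}, the cells of the source have weights below $2^{k+2b}$. What matters is that $L$ is independent of $k$ and linear in $b$.

\begin{lemma}\label{lem:trunc}
Let $k>i$ and $r=2^{k-i}$. Then $g_k$ is null over $\Tot\tau_{<r}B_{d'}^\bullet$.
\end{lemma}

\begin{proof}
Put $C=\Tot(\tau_{<r}K^\bullet)^\flat$, a ring with non-negative weights. We regard $E_k$ and $J=J_{k+b}$ as $C$-modules through the canonical map. Let $\psi^*$ be extension of scalars along $\psi\colon\Tot\tau_{<1}K^\bullet\to C$, and define
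\[
\cE=E_k\otimes\psi^*\St_{2b}^{(i)}.
\]

{\bf Step 1.} \emph{$\cE(w)=0$ for $2^k\leq w<2^{k+2b}$.}

Filter $\tau_{<r}K^\bullet$ by its Postnikov layers, which have Chow degrees $0\leq p<r$. The $p$th layer of $\cE$ is the totalization of a cosimplicial spectrum whose homotopy we can read off from Lemma \ref{lem:frob}(2). After rescaling a basis by powers of $v$, it is $\pi_*H^\flat$ tensored with the Chow degree $p$ part of the cobar complex over $\Lambda$ of
\[
\St_k\otimes\St_{2b}^{(k)}\cong\St_{k+2b}.
\]
In weights below $2^{k+2b}$ we may replace this comodule by $\Lambda_0$. Now $H^*(\Lambda;\Lambda_0)=H^*(\Lambda';\F)$, and by \eqref{eq:slope} its part of Chow degree $p$ has weights at most $2dp<2dr\leq2^k$. So every layer vanishes in the stated range.

{\bf Step 2.} \emph{The map $J\otimes\cE\to\cE$ is null on the subcomplex of cells of weight below $2^{k+2b}$.}

Apart from its bottom cell, $\psi^*\St_{2b}^{(i)}$ has cells only in weights at least $2^k$. So on the cells of weight below $2^k$ our map comes, by extension of scalars, from the same cells of $J\otimes E_k\to H\otimes E_k$. These have Chow degree $-1$, and the map is null on them by Lemma \ref{lem:conn}. By Step 1 the null-homotopy extends over the remaining cells.

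{\bf Step 3.} \emph{The composite of $g_k$ with $E_k\to U=E_k\otimes\psi^*T_{2b}^{(i)}$ is null.}

The terms of $T_{2b}$ give a tower $0=U_L\to\cdots\to U_0=U$ with $U_s/U_{s+1}\simeq\cE\otimes M_s$, where $M_s$ has cells in non-negative weights. Suppose that $s<L$ and that $J^{\otimes s}\otimes E_k\to U$ lifts to $U_s$. The resulting map from $J^{\otimes(s+1)}\otimes E_k$ to $U_s/U_{s+1}$ factors through $J\otimes\cE\otimes M_s\to\cE\otimes M_s$. By Step 2 it factors through a module which is zero in weights below $2^{k+2b}$, so it is null by \eqref{eq:b}. We get a lift to $U_{s+1}$, and the claim follows by induction.

Finally, extend scalars to $\Tot(\tau_{<r}B_{d'}^\bullet)^\flat$. By Proposition \ref{prop:split} and the naturality of $\psi$, the map $E_k\to U$ becomes split injective, so $g_k$ becomes null. Lemma \ref{lem:frob}(1) completes the proof.
\end{proof}

\begin{lemma}\label{lem:block}
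There are a compact $\Fl_{d'}$-module $P$ with a unit and an integer $k_0$ such that $g_k\otimes P$ is null over $A_{d'}$ for all $k\geq k_0$.
\end{lemma}

\begin{proof}
Take $P$ from Lemma \ref{lem:P}, for $d'$ and $D=2^{2b+i+1}+1$. It is a retract of a module whose cells have dimension and Chow degree in $[-\rho,\rho]$, for some $\rho\geq1$. Let $r=2^{k-i}$. By Lemmas \ref{lem:descent} and \ref{lem:trunc}, the map $g_k$ lifts to $\Tot(E_k\otimes\tau_{\geq r}B^\bullet_{d'})$. Hence $g_k\otimes P$ lifts to
\[
M=\Tot\tau_{\geq r-\rho}(E_k\otimes P\otimes B_{d'}^\bullet).
\]
The source of $g_k\otimes P$ is a retract of a module with cells $S^{a,w}$ such that $a-w\leq\rho$ and $a\leq2^{k+2b}+\rho$. It is enough to show that $\pi_{a,w}M=0$ for these $(a,w)$.

The homotopy of $E_k\otimes P\otimes B_{d'}^\bullet$ is the cobar complex, over the Hopf algebra $\Lambda$ for $d'$, of $\St_k\otimes h(P)\otimes\pi_*B^0_{d'}$. This comodule is injective over $\Lambda''$ and lies in dimensions at least $-\rho$. By Lemma \ref{lem:line} its $H^s$ lies in dimensions at least $sD-\rho$. The $E_2$-term of the spectral sequence for $M$ is the part of this cohomology of Chow degree at least $r-\rho$, and the vanishing line ensures convergence.

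A class in $H^s$ which contributes to $\pi_{a,w}M$ has dimension $a+s$, so that $s(D-1)\leq a+\rho$. Its Chow degree is therefore
\[
a+s-w\leq\rho+\frac{2^{k+2b}+2\rho}{2^{2b+i+1}}\leq2\rho+\frac r2.
\]
This is less than $r-\rho$ as soon as $r>6\rho$.
\end{proof}

\begin{proposition}\label{prop:gain}
For all $d$ and $\varepsilon>0$ there are $d'\geq d$ and a compact $\Fl_{d'}$-module $P'$ with a unit, with the following property. For every sufficiently large $N$ there are $k$ and $m$, with $2^k>N$ and $m\leq N^\varepsilon$, such that $J_k^{\otimes m}\otimes P'\to P'$ is null over $A_{d'}$.
\end{proposition}

\begin{proof}
Choose $b$ satisfying \eqref{eq:b} and $L=2be\leq2^{\varepsilon b/2}$. Take $P$ and $k_0$ from Lemma \ref{lem:block}, put $P'=E_{k_0}\otimes P$, and work over $A_{d'}$. Say that a map $f\colon J\to\one$ \emph{kills} $M$ if $f\otimes M$ is null. If $f$ and $f'$ kill the two ends of a cofibre sequence, then $f\otimes f'$ kills its middle term.

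We claim that $J_{k_0+nb}^{\otimes L^n}\to\one$ kills $P'$ for all $n\geq1$. For $n=1$ this is Lemma \ref{lem:block}. Suppose that it holds for $n$, and let $k=k_0+nb$. Then $P'$ is a retract of $P'\otimes(\one/J_k^{\otimes L^n})$, which has a filtration with $L^n$ layers $P'\otimes E_k\otimes J_k^{\otimes s}$. Each layer has $E_k\otimes P$ as a tensor factor, so it is killed by $J_{k+b}^{\otimes L}\to\one$. This proves the claim for $n+1$.

Now take the least $n$ with $2^{k_0+nb}>N$. Then $m=L^n\leq(2^bN)^{\varepsilon/2}\leq N^\varepsilon$ for large $N$.
\end{proof}

\subsection{The iteration}\label{subsec:iteration}

\begin{proof}[Proof of Theorem \ref{thm:narrow}]
The attaching map of $X_2/X_1$ to $X_1/X_0$ gives, up to sign, an element of $\pi_{0,1}F_2$ with image $2t\in\pi_{0,1}\bS[t^{\pm1}]$. Taking extended powers, we see that $f_j$ factors through $F_2(N)\to\bS$, where $N=2^j$.

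Fix a positive integer $q$ and put $\delta=1/q$. Starting from $d_0=2$, apply Proposition \ref{prop:gain} repeatedly with exponent $\delta$. We obtain $d_0\leq d_1\leq\cdots\leq d_q$ and modules $P_s$ over $\Fl_{d_{s+1}}$ for $0\leq s<q$. None of these depend on $N$. So there is a constant $\rho$ such that each product $P_0\otimes\cdots\otimes P_s$ is a retract of a module with cells satisfying $a\geq\max(w,0)-\rho$.

Let $N$ be large. For $s<q$, let $J(s)$ be the $\Fl_{d_s}$-module $J_k$ supplied by the proposition. Let $J(q)$ be any $J_k$ over $\Fl_{d_q}$ with $2^k>N$. Choose a power of two $\omega$ with $N^{3\delta}\leq\omega<2N^{3\delta}$, take $Z$ from Lemma \ref{lem:Z}, and place it in weight $0$. Put
\[
c_s=\lceil N^{(s+1)\delta}\rceil,\qquad Q_0=Z,\qquad Q_{s+1}=Q_s\otimes P_s\otimes Z.
\]
Let $W$ be the $(N-c_0)$-skeleton of $Y_j$. We show by induction on $s\leq q$ that, over $F_{d_s}$,
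\begin{equation}\label{eq:lift}
W\longrightarrow Q_s(N)\quad\text{lifts to}\quad\big(J(s)^{\otimes c_s}\otimes Q_s\big)(N).
\end{equation}

The module $\one/J_k^{\otimes c}$ has layers $E_k\otimes J_k^{\otimes l}$ with $l<c$. So by Lemma \ref{lem:conn} and (F1), the homology of $(\one/J(0)^{\otimes c_0})(N)$ lies in degrees greater than $N-c_0$. By Lemma \ref{lem:Z}, the map from $W$ to this spectrum is null after smashing with $Z$. This is \eqref{eq:lift} for $s=0$.

Assume \eqref{eq:lift} for some $s<q$, and extend scalars to $F_{d_{s+1}}$. By Proposition \ref{prop:gain}, the map
\[
J(s)^{\otimes c_s}\otimes Q_s\otimes P_s\longrightarrow Q_s\otimes P_s
\]
factors through a composite of $\lfloor N^{s\delta}\rfloor$ maps which are zero in homology. So the map
\[
W\longrightarrow\big((\one/J(s+1)^{\otimes c_{s+1}})\otimes Q_s\otimes P_s\big)(N)
\]
has Adams filtration at least $\lfloor N^{s\delta}\rfloor$. Its target is bounded below. Since $Z$ is connective, Lemma \ref{lem:conn} shows that the homology of the target lies in degrees at least $N-c_{s+1}-\rho$. For large $N$ we have
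\[
\lfloor N^{s\delta}\rfloor(\omega-1)\geq\tfrac14N^{(s+3)\delta}>c_{s+1}+\rho.
\]
By Lemma \ref{lem:Z} the map is null after smashing with $Z$, which is \eqref{eq:lift} for $s+1$.

Finally extend scalars to $\bS[t^{\pm1}]$. The map $|J(q)|\to\bS$ is the fibre of a unit, so it is zero in homology. By \eqref{eq:lift}, the composite $W\to\bS\to|Q_q|$ has Adams filtration at least $c_q\geq N^{1+\delta}$, and $|Q_q|$ is $(-\rho)$-connective. One more application of Lemma \ref{lem:Z} shows that $W\to\bS\to Q$ is null, where $Q=|Q_q|\wedge Z$.

The spectrum $Q$ is finite and has a unit. Its dimension is at most
\[
(q+2)\,\omega^4+\sum_{s<q}\dim|P_s|=O(N^{12\delta}),
\]
with a constant depending only on $q$. Since $c_0=\lceil N^\delta\rceil$, any $q>12/\varepsilon$ gives the theorem.
\end{proof}

\end{document}
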